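# An area–pmaj formula for arbitrary products of Delta operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Adderio and Sgubin expressed $\nabla^k e_n$ as the (area, pmaj) generating function of parking functions in the $n\times kn$ grid. We extend pmaj to labelled paths above a variable boundary and prove a positive formula for $\Delta_{e_{r_1}}\cdots\Delta_{e_{r_k}}e_n$, for all $k$ and all $r_1,\dots,r_k$. This gives a positive formula for $\Delta_Ge_n$ whenever $G$ is a ribbon Schur function or a product of elementary and complete symmetric functions. Two special cases are the pmaj version of the Delta conjecture and the Xin–Zhang symmetry conjecture for $\vec k$-Dyck paths.

## 1. Introduction

Let $\tilde H_\mu$ be the modified Macdonald polynomials. Let $B_\mu=\sum q^{a'}t^{l'}$, summed over the cells of $\mu$, where $a'$ and $l'$ are the co-arm and co-leg. The Delta operators of [BGHT] are
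$$\Delta_G\tilde H_\mu=G[B_\mu]\,\tilde H_\mu,\qquad \Delta'_G\tilde H_\mu=G[B_\mu-1]\,\tilde H_\mu .$$
In degree $n$ we have $\nabla=\Delta_{e_n}$. We write $[n]=\{1,\dots,n\}$, $\mathbb N=\{0,1,\dots\}$ and $(x;q)_m=\prod_{i=0}^{m-1}(1-xq^i)$. The indicator of a statement is $\chi(\cdot)$. The fundamental quasisymmetric function $L_{n,D}$ is the sum of $x_{i_1}\cdots x_{i_n}$ over $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ for $j\in D$.

### 1.1 Previous results

Positive combinatorial formulas for the whole of $\Delta_Ge_n$, with both $q$ and $t$ generic, are known for two families.

* **Powers of nabla.** The (dinv, area) formula for $\nabla^ke_n$ is due to Carlsson and Mellit [CM1] for $k=1$ and to Mellit [M2] in general. Loehr and Remmel [LR] introduced pmaj, with a bijection taking (dinv, area) to (area, pmaj). D'Adderio and Sgubin [DS] defined pmaj directly for every $k$ and obtained an (area, pmaj) formula for $\nabla^ke_n$.
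* **The functions $\Delta_{h_m}\Delta'_{e_r}e_n$** of the Delta conjecture [HRW]. The rise version was proved in [DM] for $m=0$ and in [BHMPS] for all $m$. The valley version, for all $m$, was proved recently by Bai, Gu, Lin, Qiu and Zhang [BGLQZ]. A third version, using (area, pmaj), was conjectured by D'Adderio and Iraci [DI]; see also [DIV].

For general $G$, Haiman [Hai] proved geometrically that $\Delta_{s_\lambda}e_n$ is Schur positive. There are combinatorial expansions at $t=0$ [HRS] and at $t=1$ [IR]; the latter uses pairs of lattice paths similar to ours. To my knowledge, no positive $q,t$-formula was known even for $\Delta_{e_2}\Delta_{e_2}e_n$ or $\nabla\Delta_{e_2}e_n$ for general $n$.

### 1.2 The statistic

Fix integers $n\ge1$ and $b\ge0$. The main case is $b=0$. A **road** is a sequence $\mathbf S=(S_1,\dots,S_k)$ of subsets of $[n]$, called **gates**. Put
$$A_i=b+\sum_{s=1}^k\#\{j\in S_s: j<i\}\qquad(i\in[n]).$$
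Let $\mathrm{PF}(\mathbf S)$ be the set of $f\in\mathbb N^n$ whose increasing rearrangement satisfies $f_{(i)}\le A_i$ for all $i$. Set
$$\mathrm{area}(\mathbf S,f)=\sum_iA_i-\sum_jf_j,\qquad \mathrm{Asc}(f)=\{j\in[n-1]:f_j\le f_{j+1}\}.$$
As usual, $f$ is a labelled lattice path whose north step labelled $j$ has abscissa $f_j$. Its area counts the cells between it and the path whose $i$-th north step has abscissa $A_i$.

Now run the following process. Cars $1,\dots,n$ wait in front of the first gate, and a **counter** is set to $b$. In each round $0,1,2,\dots$ the cars are visited in the order $n,n-1,\dots,1$.

1. When a waiting car $j$ is visited, it **starts** driving if $f_j$ is at most the current counter. Otherwise it keeps waiting.
2. A driving car goes through the gates in order, within one visit, until it is stopped or leaves the road.
3. Gate $s$ **stops** the $i$-th car to reach it if and only if $i\in S_s$. Each stop adds $1$ to the counter.
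4. A stopped car does not block other cars. At its next visit it passes that gate and drives on.

All cars start exactly when $f\in\mathrm{PF}(\mathbf S)$ (Lemma 5). In that case define
$$\mathrm{pmaj}(\mathbf S,f)=\sum_{j=1}^n(\text{the round in which car $j$ starts}),$$
and put
$$Z(\mathbf S)=\sum_{f\in \mathrm{PF}(\mathbf S)}q^{\mathrm{area}(\mathbf S,f)}\,t^{\mathrm{pmaj}(\mathbf S,f)}\,L_{n,\mathrm{Asc}(f)} .$$

**Example.** Take $n=3$, $b=0$, $\mathbf S=(\{1\},\{2\})$ and $f=(0,0,2)$. Then $A=(0,1,2)$ and the area is $1$. In round 0, car 3 waits, car 2 is stopped at gate 1, and car 1 passes both gates. In round 1, car 3 still waits, and car 2 is stopped at gate 2. Car 3 starts in round 2, so pmaj is $2$.

### 1.3 Results

Write $e_n^{(b)}=e_n[X(1+q+\dots+q^b)]$, so that $e_n^{(0)}=e_n$.

**Theorem 1.** For all $n\ge1$ and all $b,k,r_1,\dots,r_k\ge0$,
$$\Delta_{e_{r_1}}\cdots\Delta_{e_{r_k}}\,e_n^{(b)}=\sum_{\substack{S_1,\dots,S_k\subseteq[n]\\ |S_s|=r_s}}Z(S_1,\dots,S_k).$$

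The formula of [DS] is the case $b=0$, $r_1=\dots=r_k=n$ (see §6.1).

For $D\subseteq[r-1]$, the ribbon Schur function $R_D$ is the sum of $x_{g_1}\cdots x_{g_r}$ over the words $g$ with descent set $\mathrm{Des}(g)=D$. Ribbons span the symmetric functions, and every product of $e$'s and $h$'s is a sum of ribbons.

**Corollary 2.** For $D\subseteq[r-1]$,
$$\Delta_{R_D}\,e_n^{(b)}=\sum_{g\in[n]^r,\ \mathrm{Des}(g)=D}Z(\{g_1\},\dots,\{g_r\}).$$
This formula and Theorem 1 also hold with $\Delta'$ in place of $\Delta$, if the gates are restricted to subsets of $[n-1]$.

**Corollary 3.** The pmaj version of the Delta conjecture for $\Delta'_{e_{n-1-r}}e_n$ is true.

The statement is recalled in §6.3. The conjecture in [DI] also has a variant with zero labels, for $\Delta_{h_m}\Delta'_{e_{n-1-r}}e_n$. We do not prove that variant.

**Corollary 4.** For $a\ge1$ and $0\le s\le n$, the sum of $q^{\mathrm{area}}t^{\mathrm{bounce}}$ over all $\vec k$-Dyck paths, as $\vec k$ ranges over the rearrangements of $((a+1)^s,a^{n-s})$, equals $\langle\nabla^a\Delta_{e_s}e_n,e_n\rangle$. It is therefore symmetric in $q$ and $t$, as conjectured by Xin and Zhang [XZ, Conjecture 11]; see also [QZ, Conjecture 3.2].

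The proof starts from Mellit's count of vector bundles on $\mathbb P^1$ with a nilpotent endomorphism [M1], which Carlsson and Mellit [CM2] used to study $\nabla^k$. We add two things. Each gate is realised as a modification of the bundle at its own point. The function $e_n^{(b)}$ is produced by the global sections killed by the endomorphism. No shuffle theorem or Delta theorem is used.

## 2. The combinatorial side

**Lemma 5.** For $f\in\mathbb N^n$, all cars start if and only if $f\in\mathrm{PF}(\mathbf S)$.

*Proof.* While only $i-1$ cars have started, the counter is at most $A_i$. It equals $A_i$ once these cars have left the road. If all cars start, the first $i$ to do so have $f_j\le A_i$, so $f_{(i)}\le A_i$. If exactly $i-1<n$ cars ever start, the other $n-i+1$ have $f_j>A_i$, so $f_{(i)}>A_i$. ∎

Until the end of §5, fix a composition $c=(c_0,\dots,c_{N-1})$ of $n$. Cut the list $n,n-1,\dots,1$ into consecutive blocks $I_0,\dots,I_{N-1}$ of these sizes. Call $f$ **adapted** if $f_j\le f_{j+1}$ whenever $j$ and $j+1$ are in the same block. The visits to $I_\ell$ in round $d$ form **step** $dN+\ell$.

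Let $\mathcal U$ be the set of sequences $u=(u_1\le\dots\le u_n)$ in $\mathbb N$ with exactly $c_\ell$ entries congruent to $\ell$ modulo $N$, for each $\ell$. For $u\in\mathcal U$, let $m_p$ be the multiplicity of $p$ in $u$, and let $\|u\|=\sum_j\lfloor u_j/N\rfloor$.

Given a road $\mathbf S$, define
$$u^0=u,\qquad u^s=\text{the increasing rearrangement of }u^{s-1}+N\mathbf 1_{S_s},\tag{1}$$
where $\mathbf 1_S$ is the indicator vector of $S$. Let $\mathcal X$ be the multiset of the numbers $u_i^{s-1}$ with $s\in[k]$ and $i\in S_s$. Thus $u^k$ arises from $u$ by a succession of moves $x\mapsto x+N$, one for each $x\in\mathcal X$. For $p\ge0$ put
$$C_p=b+\#\{x\in\mathcal X:x<p\},$$
$$\tau_p=\#\{x\in\mathcal X:p-N\le x<p\}+(b+1)\chi(p<N).$$
With the convention $C_p=-1$ for $p<0$, we have $\tau_p=C_p-C_{p-N}$. Finally, set
$$P(\mathbf S,u)=t^{\|u\|}\,q^{\sum_iA_i-\sum_jC_{u_j}}\prod_{p\ge0}\frac{(q^{\tau_p};q)_{m_p}}{(q;q)_{m_p}}.\tag{2}$$

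The next statement extends the product formulas of [LR].

**Proposition 6.** For every road $\mathbf S$,
$$\sum_{f\in\mathrm{PF}(\mathbf S)\text{ adapted}}q^{\mathrm{area}(\mathbf S,f)}t^{\mathrm{pmaj}(\mathbf S,f)}=\sum_{u\in\mathcal U}P(\mathbf S,u).$$

*Proof.* We make two observations.

(a) Suppose the cars start at prescribed visits, regardless of $f$, and let $u$ be the sorted list of their starting steps. A stop delays a car by exactly $N$ steps. By induction on $s$, the $i$-th car to reach gate $s$ therefore does so in step $u^{s-1}_i$. Hence the counter at the beginning of step $p$ is $C_p$.

(b) Let $f$ be adapted. Let $\gamma_p$ be the counter at the beginning of step $p$ of its process, with $\gamma_p=-1$ for $p<0$. Then the cars starting in a step $p\equiv\ell\pmod N$ are exactly the $j\in I_\ell$ with $\gamma_{p-N}<f_j\le\gamma_p$.

Indeed, by induction on $p$, the waiting cars of $I_\ell$ are those with $f_j>\gamma_{p-N}$. Since $f$ is adapted, those with $f_j>\gamma_p$ are the first cars of the block to be visited. The counter stays at $\gamma_p$ during their visits, and they do not start. The other waiting cars start, because the counter never decreases.

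By (a) and (b), an adapted $f$ with sorted starting steps $u$ determines, for each $p$, a multiset of $m_p$ integers in the interval $(C_{p-N},C_p]$.

Conversely, choose such multisets. Let $f$ be the adapted function whose values on $I_\ell$ are the union of the multisets with $p\equiv\ell$. The intervals with $p\equiv\ell$ are disjoint. Prescribe that $j\in I_\ell$ starts in the step $p\equiv\ell$ whose interval contains $f_j$. Suppose the process of $f$ agrees with the prescribed one before step $p$. Then $\gamma_{p'}=C_{p'}$ for $p'\le p$ by (a), so the two agree during step $p$ by (b). Thus all cars start, $f\in\mathrm{PF}(\mathbf S)$, and the sorted starting steps are $u$.

Each such $f$ has pmaj equal to $\|u\|$. The sum of $q^{-(\text{sum of entries})}$ over the multisets of size $m_p$ in $(C_{p-N},C_p]$ is $q^{-m_pC_p}(q^{\tau_p};q)_{m_p}/(q;q)_{m_p}$. Multiplying over $p$ gives (2). ∎

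## 3. Quoted results

### 3.1 Macdonald polynomials

Let $w_\mu=\prod(q^a-t^{l+1})(t^l-q^{a+1})$, over the cells of $\mu$, where $a$ and $l$ are the arm and leg. Let $\Pi_\mu=\prod(1-q^{a'}t^{l'})$, over the cells with $(a',l')\ne(0,0)$. For $\mu\vdash n$ we use two standard identities [GH, Hag]:
$$\langle\tilde H_\mu,e_rh_{n-r}\rangle=e_r[B_\mu],\tag{3}$$
$$e_n^{(b)}=(1-q^{b+1})\sum_{\mu\vdash n}\frac{h_{b+1}[(1-t)B_\mu]\,\Pi_\mu}{w_\mu}\,\tilde H_\mu .\tag{4}$$

### 3.2 Nilpotent operators

From here until §5.3, $q$ is a prime power and $\mathbb F=\mathbb F_q$. Plethystic brackets are evaluated before $q$ is specialised. Put
$$\varepsilon_r(\nu)=e_r(1,q,\dots,q^{\nu-1})=q^{\binom r2}\binom{\nu}{r}_q,\qquad \eta_j(\nu)=h_j(1,q,\dots,q^{\nu-1}).$$

Let $\vartheta$ be a nilpotent operator on an $n$-dimensional $\mathbb F$-space. A flag of type $c$ is a chain of subspaces $0=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_{N-1}$ with $\dim F_\ell/F_{\ell-1}=c_\ell$. There is a symmetric function $H_\vartheta$ of degree $n$ such that $\langle H_\vartheta,h_c\rangle$ counts the $\vartheta$-stable flags of type $c$, for every $c$.

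Under the isomorphism between symmetric functions and the Hall algebra [Mac, III.3], $h_r$ is the constant function $1$ in dimension $r$, and $e_r$ is $q^{\binom r2}$ times the indicator of the zero operator in dimension $r$. Therefore
$$\langle H_\vartheta,e_c\rangle=q^{\sum_\ell\binom{c_\ell}2}\,\#\{\text{flags of type $c$ with }\vartheta F_\ell\subseteq F_{\ell-1}\text{ for all }\ell\},\tag{5}$$
$$\langle H_\vartheta,e_rh_{n-r}\rangle=\varepsilon_r(\dim\ker\vartheta).\tag{6}$$

### 3.3 Mellit's theorem

A vector bundle $E$ on $\mathbb P^1_{\mathbb F}$ is **nonpositive** if $E\cong\bigoplus_i\mathcal O(-d_i)$ with all $d_i\ge0$. Equivalently, $H^0(E(-1))=0$. For an isomorphism-invariant function $\varphi$ of pairs $(E,\theta)$, define the power series in $t$
$$\int\varphi=(-1)^n\sum_{E}\frac{t^{-\deg E}}{|\mathrm{Aut}\,E|}\sum_{\theta\in\mathrm{End}\,E\text{ nilpotent}}\varphi(E,\theta),$$
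where $E$ runs over the isomorphism classes of nonpositive bundles of rank $n$. Write $\theta_y$ for the operator induced on the fibre $E|_y$.

**Theorem (Mellit [M1, §5]).** For distinct points $y_1,\dots,y_m\in\mathbb P^1(\mathbb F)$,
$$\int\prod_{i=1}^mH_{\theta_{y_i}}[X_i]=\sum_{\mu\vdash n}\frac{1}{w_\mu}\prod_{i=1}^m\tilde H_\mu[X_i].\tag{7}$$

This is the genus zero case of Mellit's count of parabolic bundles with a nilpotent endomorphism, summed over the generic Jordan types. His denominator $z_\mu(q,t)$ equals $(-1)^nw_\mu$.

### 3.4 Schubert cells

Let $v_1,\dots,v_n$ be a basis of an $\mathbb F$-space. Under the upper unitriangular group, each subspace $V$ is equivalent to exactly one coordinate subspace $\langle v_j:j\in T\rangle$. Call $T$ the **pivot set** of $V$. Then $\dim(V\cap\langle v_1,\dots,v_i\rangle)=|T\cap[i]|$. With $S=[n]\setminus T$, the number of subspaces with pivot set $T$ is
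$$q^{\#\{(i,j)\in S\times T:\,i<j\}}=q^{\sum_{j\in T}(j-1)-\binom{|T|}2}=q^{\sum_{i\in S}(n-i)-\binom{|S|}2}.\tag{8}$$

## 4. Delta operators as bundle counts

Identify $\mathbb F$ with $\mathbb P^1(\mathbb F)\setminus\{\infty\}$. Let $y\in\mathbb F$, and let $V\subseteq E|_y$ be a subspace. Let $E_V\subseteq E$ be the sheaf of sections whose value at $y$ lies in $V$, and let $E^V=E_V\otimes\mathcal O(y)\supseteq E$. Both are vector bundles, equal to $E$ away from $y$. For $\theta\in\mathrm{End}\,E$,
$$\theta(E)\subseteq E_V\iff\operatorname{im}\theta_y\subseteq V,\qquad \theta(E^V)\subseteq E\iff V\subseteq\ker\theta_y.\tag{9}$$

If $E$ is nonpositive, evaluation embeds $H^0(E)$ into $E|_y$, compatibly with $\theta$. We regard it as a subspace of the fibre. Define
$$\nu_y=\dim\ker\theta_y,\qquad \kappa=\dim\ker\big(\theta|_{H^0(E)}\big),\qquad \Phi=\langle H_{\theta_\infty},e_c\rangle .$$
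For nilpotent $\theta$ and every $y$ we have $\nu_y\ge1$ and $\dim(H^0(E)\cap\ker\theta_y)=\kappa$.

**Proposition 7.** Let $y_1,\dots,y_m\in\mathbb F$ be distinct, let $j,r_1,\dots,r_m\ge0$, and suppose $q\ge m+j$. Then
$$\int\eta_j(\kappa)\,\Phi\prod_{s=1}^m\varepsilon_{r_s}(\nu_{y_s})=\sum_{\mu\vdash n}\frac{\langle\tilde H_\mu,e_c\rangle}{w_\mu}\,h_j[(1-t)B_\mu]\prod_{s=1}^me_{r_s}[B_\mu].$$

*Proof.* We use induction on $j$, for all $m$ at once. Both sides vanish if some $r_s>n$. Otherwise the case $j=0$ follows from (3), (6) and (7).

Let $j\ge1$, and choose $y\in\mathbb F$ different from all the $y_s$. The function $\varphi=\Phi\prod_s\varepsilon_{r_s}(\nu_{y_s})$ depends only on the restriction of $(E,\theta)$ to the complement of $y$.

Consider triples $(E,E',\theta)$ with the following properties:

* $E\subseteq E'$ are bundles of rank $n$, and $E'$ is nonpositive;
* $E'/E$ is a direct sum of $j$ copies of the residue field at $y$;
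* $\theta$ is a nilpotent endomorphism of $E'$ with $\theta(E')\subseteq E$.

Then $E$ is also nonpositive, $\deg E'=\deg E+j$, and $\varphi(E,\theta)=\varphi(E',\theta)$. We sum
$$(-1)^nq^{\binom j2}\,t^{-\deg E}\,\varphi\,/\,|\mathrm{Aut}(E,E',\theta)|$$
over the isomorphism classes of triples in two ways, using the orbit–stabiliser formula.

First fix $(E',\theta)$. By (9), $E=E'_W$ for a subspace $W\supseteq\operatorname{im}\theta_y$ of codimension $j$. There are $\binom{\nu_y}{j}_q$ choices, so the sum is $t^j\int\varepsilon_j(\nu_y)\varphi$.

Next fix $(E,\theta)$. By (9), $E'=E^V$ for a subspace $V\subseteq\ker\theta_y$ of dimension $j$. The bundle $E^V$ is nonpositive exactly when $H^0(E_V)=V\cap H^0(E)$ is zero. So there are $q^{j\kappa}\binom{\nu_y-\kappa}{j}_q$ choices. Multiplied by $q^{\binom j2}$, this number is
$$e_j(q^\kappa,\dots,q^{\nu_y-1})=\sum_{i=0}^j(-1)^i\eta_i(\kappa)\,\varepsilon_{j-i}(\nu_y).$$

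Comparing the two counts gives
$$\sum_{i=0}^j(-1)^i\int\eta_i(\kappa)\,\varepsilon_{j-i}(\nu_y)\,\varphi=t^j\int\varepsilon_j(\nu_y)\,\varphi .\tag{10}$$
On the other hand, for every $\mu$,
$$\sum_{i=0}^j(-1)^ih_i[(1-t)B_\mu]\,e_{j-i}[B_\mu]=e_j[B_\mu-(1-t)B_\mu]=t^je_j[B_\mu].\tag{11}$$
The induction hypothesis, with $m+1$ points, evaluates every integral in (10) except the one with $i=j$. By (11), that integral has the claimed value. ∎

Now assume $q\ge k+b+2$, and fix distinct points $y_0,y_1,\dots,y_k\in\mathbb F$. For $V\subseteq E|_{y_0}$ put
$$\mathrm{wt}(V)=(-1)^{\dim V}q^{\binom{\dim V}2+(b+1)\dim(V\cap H^0(E))},\qquad \Psi=\sum_{V\subseteq\ker\theta_{y_0}}\mathrm{wt}(V).$$

**Proposition 8.** We have
$$\big\langle\Delta_{e_{r_1}}\cdots\Delta_{e_{r_k}}e_n^{(b)},e_c\big\rangle=\int\Psi\,\Phi\prod_{s=1}^k\varepsilon_{r_s}(\nu_{y_s}).$$

*Proof.* Write $\nu=\nu_{y_0}$. Differentiating $\sum_r(-v)^re_r$ at $v=1$, for the alphabets $B_\mu$ and $1+q+\dots+q^{\nu-1}$, gives
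$$\Pi_\mu=\sum_r(-1)^{r-1}r\,e_r[B_\mu],\qquad (q;q)_{\nu-1}=\sum_r(-1)^{r-1}r\,\varepsilon_r(\nu).$$
By (4) and Proposition 7, the claim therefore holds with $\Psi$ replaced by
$$(1-q^{b+1})\,\eta_{b+1}(\kappa)\,(q;q)_{\nu-1}=(q^{b+1};q)_\kappa\,(q^\kappa;q)_{\nu-\kappa}.$$
In this equality both sides vanish if $\kappa=0$. For $\kappa\ge1$ it follows from $\eta_{b+1}(\kappa)=(q^{b+2};q)_{\kappa-1}/(q;q)_{\kappa-1}$.

Choose a basis of $\ker\theta_{y_0}$ whose first $\kappa$ vectors span its intersection with $H^0(E)$. By (8),
$$\Psi=\sum_{T\subseteq[\nu]}\prod_{j\in T}\big(-q^{\,j-1+(b+1)\chi(j\le\kappa)}\big)=(q^{b+1};q)_\kappa\,(q^\kappa;q)_{\nu-\kappa}.\qquad∎$$

## 5. Proof of Theorem 1

### 5.1 Flagged bundles

A **flagged bundle** is a bundle $E$ with a flag $0=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_{N-1}=E|_\infty$. Morphisms must preserve the flags. A morphism is **strict** if it sends $F_\ell$ into $F_{\ell-1}$ for all $\ell$.

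For an integer $p=dN+\ell$ with $0\le\ell<N$, let $\mathcal L_p$ be $\mathcal O(-d\cdot\infty)$ with the flag determined by $F_{\ell-1}=0\ne F_\ell$. Let $p'=d'N+\ell'$ similarly. A map of bundles $\mathcal L_{p'}\to\mathcal L_p$ is a polynomial $g$ of degree at most $d'-d$. It preserves the flags exactly when $\deg g<d'-d$ or $\ell\le\ell'$. It is strict exactly when $\deg g<d'-d$ or $\ell<\ell'$. In other words,
$$g\text{ is a morphism}\iff p+N\deg g\le p',\qquad g\text{ is strict}\iff p+N\deg g<p'.\tag{12}$$

For $u\in\mathbb Z^n$ put $\mathcal E_u=\bigoplus_i\mathcal L_{u_i}$. By (12), the strict morphisms $\mathcal E_{u'}\to\mathcal E_{u''}$ form a vector space of dimension
$$\sigma(u',u'')=\#\{(i,j,a)\in[n]^2\times\mathbb N:\ u''_i+aN<u'_j\}.$$

Every flagged bundle of rank $n$ is isomorphic to $\mathcal E_u$ for a unique weakly increasing $u$. Indeed, by Grothendieck's theorem, $E=\bigoplus\mathcal O(-d_i)$ with $d_1\le\dots\le d_n$. Its automorphisms induce all upper unitriangular matrices on $E|_\infty$. By the Bruhat decomposition, they can move the flag to a coordinate flag. Uniqueness holds because the dimensions of the spaces $\mathrm{Hom}(\mathcal L_p,\mathcal E_u)$ determine $u$.

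The nonpositive bundles with a flag of type $c$ are thus the $\mathcal E_u$ with $u\in\mathcal U$. For these, $\deg\mathcal E_u=-\|u\|$. Let $v_1,\dots,v_n$ be the standard basis of $\mathcal E_u$ away from $\infty$. Then $H^0(\mathcal E_u)$ is spanned by the $v_j$ with $u_j<N$.

By (12), strict endomorphisms of $\mathcal E_u$ are strictly upper triangular, hence nilpotent. Automorphisms are block upper triangular, with diagonal blocks in $GL_{m_p}(\mathbb F)$. The entries outside these blocks range over a space of dimension
$$\sigma(u,u)+\#\{(i,j):u_i<u_j,\ u_i\equiv u_j \bmod N\}=\sigma(u,u)+\sum_\ell\binom{c_\ell}2-\sum_p\binom{m_p}2 .$$
Since $|GL_m(\mathbb F)|=(-1)^mq^{\binom m2}(q;q)_m$, we obtain
$$|\mathrm{Aut}\,\mathcal E_u|=(-1)^n\,q^{\sigma(u,u)+\sum_\ell\binom{c_\ell}2}\prod_p(q;q)_{m_p}.$$
Insert (5) into Proposition 8 and apply the orbit–stabiliser formula to the flags. This gives
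$$\big\langle\Delta_{e_{r_1}}\cdots\Delta_{e_{r_k}}e_n^{(b)},e_c\big\rangle=\sum_{u\in\mathcal U}\frac{t^{\|u\|}\,q^{-\sigma(u,u)}}{\prod_p(q;q)_{m_p}}\;Y(u),\tag{13}$$
where
$$Y(u)=\sum_{\theta\in\mathrm{End}\,\mathcal E_u\text{ strict}}\Psi\prod_{s=1}^k\varepsilon_{r_s}(\nu_{y_s}).$$

### 5.2 Computing $Y(u)$

Modifications at points of $\mathbb F$ inherit the flag at $\infty$. If $u$ is weakly increasing, $y\in\mathbb F$, and $V\subseteq\mathcal E_u|_y$ has pivot set $T$, then
$$(\mathcal E_u)_V\cong\mathcal E_{u+N\mathbf 1_{[n]\setminus T}},\qquad(\mathcal E_u)^V\cong\mathcal E_{u-N\mathbf 1_T}.\tag{14}$$
To see this, note that constant upper unitriangular matrices are automorphisms of $\mathcal E_u$, by (12). So we may assume that $V$ is a coordinate subspace. Then use $\mathcal L_p\otimes\mathcal O(\mp y)\cong\mathcal L_{p\pm N}$.

Fix $u\in\mathcal U$ and write $E=\mathcal E_u$. The factor $\varepsilon_{r_s}(\nu_{y_s})$ is $q^{\binom{r_s}2}$ times the number of subspaces $W_s\subseteq E|_{y_s}$ of codimension $r_s$ containing $\operatorname{im}\theta_{y_s}$. So $Y(u)$ is a weighted count of tuples $(\theta,V,W_1,\dots,W_k)$. We choose the subspaces first and $\theta$ last.

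Put $E^{(0)}=E$ and $E^{(s)}=(E^{(s-1)})_{W_s}$. This makes sense because $E^{(s-1)}$ equals $E$ near $y_s$. The points $y_0,\dots,y_k,\infty$ are distinct, so by (9) the admissible $\theta$ are exactly the strict morphisms
$$E^V\longrightarrow E^{(k)}.$$

Choose $W_1,\dots,W_k$ in order. Having chosen $W_1,\dots,W_{s-1}$, fix an isomorphism $E^{(s-1)}\cong\mathcal E_{u^{s-1}}$ with $u^{s-1}$ weakly increasing. Let $S_s$ be the complement of the pivot set of $W_s$ under this isomorphism, so that $|S_s|=r_s$. By (14), $E^{(s)}\cong\mathcal E_{u^s}$, with $u^s$ exactly as in (1). By (8), the number of choices of $W_s$ giving $S_s$, multiplied by $q^{\binom{r_s}2}$, is $q^{\sum_{i\in S_s}(n-i)}$. Hence the choices giving a road $\mathbf S$ have total weight
$$q^{\sum_s\sum_{i\in S_s}(n-i)}=q^{\sum_iA_i-nb}.$$
Group the subspaces $V$ by their pivot set $T$, and use (8) and (14) again:
$$Y(u)=\sum_{\mathbf S}q^{\sum_iA_i-nb}\sum_{T\subseteq[n]}q^{\sigma(u-N\mathbf 1_T,\,u^k)}\prod_{j\in T}\big(-q^{\,j-1+(b+1)\chi(u_j<N)}\big).\tag{15}$$

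It remains to simplify the exponents. The number $\#\{a\in\mathbb N:x+aN<p\}$ drops by $\chi(x<p)$ when $p$ is replaced by $p-N$. It drops by the same amount when $x$ is replaced by $x+N$. Since $u^k$ arises from $u$ by the moves indexed by $\mathcal X$,
$$\sigma(u-N\mathbf 1_T,u^k)=\sigma(u,u^k)-\sum_{j\in T}\#\{i:u^k_i<u_j\},$$
$$\sigma(u,u^k)=\sigma(u,u)-\sum_j(C_{u_j}-b).$$
So the sum over $T$ in (15) factors, and
$$q^{-\sigma(u,u)}Y(u)=\sum_{\mathbf S}q^{\sum_iA_i-\sum_jC_{u_j}}\prod_{j=1}^n\Big(1-q^{\,j-1-\#\{i:\,u_i^k<u_j\}+(b+1)\chi(u_j<N)}\Big).\tag{16}$$

A move $x\mapsto x+N$ lowers the number of entries below $p$ exactly when $p-N\le x<p$. Thus
$$\#\{i:u_i<p\}-\#\{i:u^k_i<p\}+(b+1)\chi(p<N)=\tau_p .$$
As $j$ runs over the indices with $u_j=p$, the number $j-1-\#\{i:u_i<p\}$ runs over $0,\dots,m_p-1$. The product in (16) is therefore $\prod_p(q^{\tau_p};q)_{m_p}$.

### 5.3 Conclusion

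By (2) and (16), the right side of (13) is $\sum_{\mathbf S}\sum_uP(\mathbf S,u)$. Proposition 6 now gives
$$\big\langle\Delta_{e_{r_1}}\cdots\Delta_{e_{r_k}}e_n^{(b)},e_c\big\rangle=\sum_{\mathbf S:\,|S_s|=r_s}\ \sum_{f\in\mathrm{PF}(\mathbf S)\text{ adapted}}q^{\mathrm{area}(\mathbf S,f)}t^{\mathrm{pmaj}(\mathbf S,f)}.\tag{17}$$
Both sides are rational functions of $q$ and $t$, and they agree for infinitely many $q$. So (17) holds for indeterminate $q$.

Let $J=\Delta_{e_{r_1}}\cdots\Delta_{e_{r_k}}e_n^{(b)}$. The left side of (17) is the coefficient of $x_1^{c_{N-1}}\cdots x_N^{c_0}$ in $\omega J$. The right side is the same coefficient in $\sum_{\mathbf S,f}q^{\mathrm{area}}t^{\mathrm{pmaj}}L_{n,\mathrm{Des}(f)}$. Since $c$ is arbitrary, these two quasisymmetric functions are equal. The linear involution $L_{n,D}\mapsto L_{n,[n-1]\setminus D}$ restricts to $\omega$ on symmetric functions [St, Exercise 7.94]. Applying it proves Theorem 1. ∎

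## 6. Consequences

### 6.1 Powers of nabla

Let $b=0$ and $S_1=\dots=S_k=[n]$, with $k\ge1$. Then $A_i=k(i-1)$, so the functions $j\mapsto f_j+1$ are the $(n,kn)$-parking functions, with their usual area.

List the cars in the order of their stops. Each car is stopped in $k$ consecutive rounds, beginning with its starting round. The candidates for the $m$-th letter are the cars with $f_j+1\le m$ that have been listed fewer than $k$ times. The letter is the largest candidate smaller than the previous letter, or the largest candidate if there is none. A new round begins exactly at a weak ascent.

This is the word $\sigma_{\mathrm{pmaj}}$ of [DS], so the two pmaj statistics agree. Theorem 1 thus recovers their formula for $\langle\nabla^ke_n,e_\mu h_\nu\rangle$. (Their quasisymmetric formula is printed with the complementary descent set, which amounts to applying $\omega$.)

### 6.2 Proof of Corollary 2

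Suppose $g>i$ for all $i\in S'$. Then the gate $\{g\}\cup S'$ acts in the same way as the two consecutive gates $\{g\},S'$. Indeed, the first $g-1$ cars pass $\{g\}$ freely and are the first $g-1$ to reach $S'$, and $S'$ stops no later car.

So each gate can be replaced by its elements, as singleton gates in decreasing order. Let $(r_1,\dots,r_k)$ be a composition of $r$, and let $D_0\subseteq[r-1]$ be the complement of its set of partial sums. Then $e_{r_1}\cdots e_{r_k}=\sum_{D\supseteq D_0}R_D$, and Theorem 1 reads
$$\sum_{D\supseteq D_0}\Delta_{R_D}e_n^{(b)}=\sum_{g\in[n]^r,\ \mathrm{Des}(g)\supseteq D_0}Z(\{g_1\},\dots,\{g_r\}).$$
This holds for every $D_0$, so inclusion–exclusion gives the ribbon formula.

Whether $n\in S_s$ does not affect the numbers $A_i$. It does not affect pmaj either, because all cars have started by the time the $n$-th car reaches a gate. Also $\sum_rz^re_r[B_\mu]=(1+z)\sum_rz^re_r[B_\mu-1]$. Multiply Theorem 1 by $\prod_sz_s^{r_s}$, sum over the $r_s$, and cancel $\prod_s(1+z_s)$. This is the primed form of Theorem 1. The primed ribbon formula follows from it as above. ∎

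### 6.3 Proof of Corollary 3

Let $\pi$ be a Dyck path of size $n$ whose north steps carry positive integer labels, strictly increasing up each column. Let $x^\pi$ be the product of the variables indexed by its labels. Let $a_i$ be the number of area cells in row $i$. Row $i\ge2$ is a **rise** if $a_i>a_{i-1}$.

The **parking word** of $\pi$ is formed by reading the $n$ columns from left to right. At each column, add its labels to a multiset. Then remove and record the largest element not exceeding the previous letter, or the largest element if there is none. The statistic $\mathrm{pmaj}(\pi)$ is the major index of the reversed word. The conjecture states that, for $0\le r<n$,
$$\Delta'_{e_{n-1-r}}e_n=\sum_\pi\ \sum_{\substack{R\subseteq\mathrm{Rises}(\pi)\\|R|=r}}q^{\sum_{i\notin R}a_i}\,t^{\mathrm{pmaj}(\pi)}\,x^\pi .\tag{18}$$

Standardise the labels to $1,\dots,n$, numbering equal labels from right to left. Equal labels then enter the multiset in decreasing order of their new numbers. By induction they leave in that order, and the parking words correspond letter by letter with the same strict ascents. So pmaj is preserved. If the standardised label $j$ has abscissa $\tilde f_j$, the monomials of all labellings with this standardisation sum to $L_{n,\mathrm{Asc}(\tilde f)}$.

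For $x\in[n-1]$, the east step ending at abscissa $x$ ends at height
$$\alpha_x=\#\{j:\tilde f_j<x\}-x$$
above the main diagonal, and $\sum_x\alpha_x=\sum_ia_i$. This step is followed by another east step exactly when $x$ is not a value of $\tilde f$. The path crosses each diagonal upwards (at a rise) as often as downwards (between two east steps). Hence the multiset of the $a_i$ over the rises equals the multiset of the $\alpha_x$ over the non-values $x$. The right side of (18) is therefore
$$\sum_{\substack{S\subseteq[n-1]\\|S|=n-1-r}}\ \sum_{\tilde f}q^{\sum_{x\in S}\alpha_x}\,t^{\mathrm{pmaj}(\tilde f)}\,L_{n,\mathrm{Asc}(\tilde f)},\tag{19}$$
where $\tilde f$ runs over the ordinary parking functions with values in $S\cup\{0\}$.

Take $b=0$ and the road with the single gate $S$. Write $S\cup\{0\}=\{s_0<s_1<\cdots\}$ and put $\tilde f_j=s_{f_j}$. Then
$$f_j\le|S\cap[i]|\iff\tilde f_j\le i .$$
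So $f\mapsto\tilde f$ is a bijection from $\mathrm{PF}(S)$ onto the functions in (19), and it preserves Asc.

After $i$ cars have started, the counter is $|S\cap[i]|$ for the gate $S$, and $i$ for the gate $[n]$. The two processes thus start the same cars at the same visits. By §6.1, $\mathrm{pmaj}(S,f)=\mathrm{pmaj}(\tilde f)$. Finally,
$$\mathrm{area}(S,f)=\sum_{x\in S}\big(n-x-\#\{j:\tilde f_j\ge x\}\big)=\sum_{x\in S}\alpha_x .$$
So (19) equals $\sum_SZ(S)$, which is $\Delta'_{e_{n-1-r}}e_n$ by Corollary 2. ∎

### 6.4 Proof of Corollary 4

A $\vec k$-Dyck path has up-steps of heights $k_1,\dots,k_n$, in this order, and unit down-steps. It starts and ends at height $0$ and never goes below it. Its area is the sum of the starting heights of its up-steps.

Let $f_j$ be the number of down-steps before the $j$-th up-step. The bounce algorithm of [XZ] proceeds in stages $d=0,1,\dots$. Stage $d$ assigns the rank $d_j=d$ to each unranked up-step $j$ with
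$$f_j\le\sum_{i:\,d_i<d}\min(k_i,\,d-d_i).\tag{20}$$
The right side is the horizontal distance that the bounce path has travelled so far. The bounce is $\sum_jd_j$.

Take $b=0$ and the road $(S,[n],\dots,[n])$ with $a$ full gates and $|S|=s$. Put $k_i=a+\chi(i\in S)$. Then $A_i=k_1+\dots+k_{i-1}$, so the weakly increasing $f\in\mathrm{PF}(\mathbf S)$ are the $\vec k$-Dyck paths, with the same area.

The $i$-th car to start is stopped in $k_i$ consecutive rounds, beginning with its starting round. By observation (b) in the proof of Proposition 6, with $N=1$, the starting rounds obey the rule (20). Hence pmaj equals bounce.

As $S$ varies, $\vec k$ runs over the rearrangements of $((a+1)^s,a^{n-s})$. Equation (17) with $c=(n)$ gives the stated identity. The symmetry follows because exchanging $q$ and $t$ sends $\tilde H_\mu$ and $B_\mu$ to $\tilde H_{\mu'}$ and $B_{\mu'}$, and so commutes with $\nabla$ and $\Delta_{e_s}$. ∎
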